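\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\bm}{\bar m}
\newcommand{\cJ}{\mathcal J}
\DeclareMathOperator{\dv}{div}

\title{Global convergence of Consensus-Based Optimization\\ for all times and all non-Dirac initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consensus-Based Optimization (CBO) is a derivative-free particle method whose mean-field limit is a nonlinear Fokker--Planck equation with degenerate diffusion. Its convergence to the global minimizer $v^*$ has been known only up to a finite time, or for well-prepared data.

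We prove convergence on the whole time axis. In dimension $d\ge2$, for every drift $\lambda>0$, every noise level $\sigma>0$ and every initial law other than a Dirac mass, the consensus point tends to $v^*$ as the inverse temperature $\alpha$ grows, uniformly on $[t_0,\infty)$ for each $t_0>0$. At a nondegenerate minimum the error is $O(\alpha^{-1/2}\log\alpha)$. The law converges to $\delta_{v^*}$ as $t,\alpha\to\infty$ if and only if $2\lambda>(d-2)\sigma^2$. The proof rests on a positivity estimate that is uniform in the path of the consensus point. We also extend the regularity theorem of Fornasier and Sun to a larger class of degenerate equations.
\end{abstract}

\tableofcontents

\section{Introduction}

A method that follows the derivatives of an objective $f$ explores only the basin in which it starts. Consensus-Based Optimization \cite{PTTM} moves a swarm of particles instead. Each particle drifts towards a weighted average of the swarm and is shaken by a noise proportional to its distance from that average. When the number of particles tends to infinity \cite{FKR,GHV}, a typical particle solves
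\begin{equation}\label{eq:sde}
dV_t=-\lambda\big(V_t-v_\alpha(\rho_t)\big)dt+\sigma|V_t-v_\alpha(\rho_t)|\,d\mathbf B_t,
\qquad
v_\alpha(\rho)=\frac{\int ve^{-\alpha f(v)}d\rho(v)}{\int e^{-\alpha f(v)}d\rho(v)}.
\end{equation}
Here $\mathbf B$ is a Brownian motion in $\R^d$, $v_\alpha$ is the consensus point, and $\rho_t=\operatorname{Law}(V_t)$ satisfies
\begin{equation}\label{eq:pde}
\partial_t\rho_t=\lambda\dv\big((v-v_\alpha(\rho_t))\rho_t\big)+\frac{\sigma^2}{2}\Delta\big(|v-v_\alpha(\rho_t)|^2\rho_t\big).
\end{equation}

Carrillo, Choi, Totzeck and Tse \cite{CCTT} proved that well-prepared data reach a consensus near the global minimizer $v^*$. Fornasier, Klock and Riedl \cite[Theorem 3.7]{FKR} assumed instead that
\begin{equation}\label{eq:old}
v^*\in\operatorname{supp}\rho_0\qquad\text{and}\qquad 2\lambda>d\sigma^2 .
\end{equation}
They showed that, for a prescribed accuracy and large $\alpha$, the distance $W_2(\rho_t,\delta_{v^*})$ decays exponentially until that accuracy is reached. Two difficulties have remained.

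The first is the support condition. Fornasier and Sun \cite{FS} developed a regularity theory for degenerate drift-diffusion equations (see also \cite{WLH}). They deduced that, for smooth data and $d>1$, the density $\rho_t$ is positive away from the consensus point. Sun \cite{Sun} extended this to non-Dirac measures with a fourth moment in every dimension, and proved smoothing. It is proposed in \cite{FS} to drop the support condition by combining positivity with \cite{FKR}. This step needs a quantitative bound. The threshold for $\alpha$ in \cite{FKR} depends on the mass near $v^*$, and at a positive time that mass itself depends on $\alpha$. Positivity does not prevent it from being exponentially small in $\alpha$.

The second is the time horizon. Every Dirac mass is a steady state of \eqref{eq:pde}. Once the swarm has collapsed, the Laplace principle no longer ties it to $v^*$, and it might creep away over a long time. Fornasier, Huang, Klemenc and Malaspina \cite[Section 1.1]{FHKM} list convergence on the infinite horizon as unresolved, except for well-prepared data. Such convergence has been obtained for modified dynamics \cite{HKS,BDP,CLS,FHKM}. For the original dynamics, the uniform-in-time estimates of \cite{GHKV} require $\sigma$ to be small in terms of $\alpha$.

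In this paper we resolve both difficulties for \eqref{eq:sde} in dimension $d\ge2$. The consensus point stays near $v^*$ forever, and neither condition in \eqref{eq:old} is needed for this. If $2\lambda>d\sigma^2$, it follows that every non-Dirac $\rho_0$ with a second moment satisfies
\[
\lim_{\alpha\to\infty}\ \sup_{t\ge0}\Big|W_2^2(\rho_t,\delta_{v^*})-e^{-(2\lambda-d\sigma^2)t}\,W_2^2(\rho_0,\delta_{v^*})\Big|=0 .
\]

There are two main ideas. First, the diffusion vanishes at only one point, and one point cannot block two disjoint routes at once. Hence at least one of any two particles can reach a given ball, with a probability that is bounded below however fast the consensus point moves. Second, a collapsed swarm is moved essentially by its stray particles. By the first idea, these particles also visit $v^*$, where their weight is largest, so the net motion is towards $v^*$.

Several tools are borrowed. The quantitative Laplace principle and the use of bump functions as subsolutions come from \cite[Propositions 4.5 and 4.6]{FKR}. Chaining along balls is classical in the theory of Harnack inequalities \cite{Moser}. A lower bound on transition laws, for fixed $\alpha$, is used in \cite{Sun} to prove global existence. The energy estimates of Section~\ref{sec:linear} follow \cite{FS}, and the time derivative of $\int e^{-\alpha f}d\rho_t$, used in Section~\ref{sec:consensus}, was studied in \cite{CCTT}.

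\paragraph{Notations.} We write $B_r(z)$ for open balls, $B_r=B_r(0)$, $\langle v\rangle=(1+|v|^2)^{1/2}$, and
\[
\Phi(v)=\exp\big(-\log^2\langle v\rangle\big),\qquad \gamma_p=\frac p2\big(2\lambda-(d+p-2)\sigma^2\big).
\]
The number $\gamma_p$ is the decay rate of the $p$-th moment when the consensus point is frozen, cf.\ \cite{FRRS}. The letters $C,c$ denote positive constants that may change from line to line. For a continuous deterministic path $m$, the equation
\begin{equation}\label{eq:lin}
dV_t=-\lambda(V_t-m_t)dt+\sigma|V_t-m_t|\,d\mathbf B_t
\end{equation}
has Lipschitz coefficients and defines a Markov process. Its generator is $L=-\lambda(v-m_t)\cdot\nabla+\frac{\sigma^2}2|v-m_t|^2\Delta$, and $\PP_{s,x}$ is its law when $V_s=x$.

\section{Main Results}

We state the results first and collect their assumptions afterwards.

\subsection{Main theorems}

\begin{definition}
A solution of the CBO equation is the family of laws $(\rho_t)_{t\ge0}$ of a solution of \eqref{eq:sde}.
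\end{definition}

Existence and uniqueness hold, for example, for the objectives considered in \cite{FS} and data with a fourth moment \cite[Theorem 3.2]{CCTT}. See \cite{GHV,Sun} for other classes. Our estimates apply to every solution.

\begin{theorem}[\textbf{Main Theorem}]\label{thm:main}
Let $d\ge2$ and $\lambda,\sigma>0$, and let $f$ satisfy Assumption~\ref{as:f}. Let $\rho_0$ be any probability measure that is not a Dirac mass, and let $\rho^\alpha$ be a solution of the CBO equation with parameter $\alpha$ and datum $\rho_0$.
\begin{itemize}
\item[(i)] For every $t_0>0$,
\[
\lim_{\alpha\to\infty}\ \sup_{t\ge t_0}|v_\alpha(\rho^\alpha_t)-v^*|=0 .
\]
If $c_1|v-v^*|^k\le f(v)-f(v^*)\le c_2|v-v^*|^k$ near $v^*$ for some $c_1,c_2,k>0$, the supremum is $O\big((\alpha^{-1}\log^2\alpha)^{1/k}\big)$.
\item[(ii)] If $p>0$, $\gamma_p>0$ and $\rho_0$ has a finite $p$-th moment, then
\[
\lim_{\alpha\to\infty}\ \sup_{t\ge0}\Big|\int|v-v^*|^pd\rho_t^\alpha-e^{-\gamma_pt}\int|v-v^*|^pd\rho_0\Big|=0 .
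\]
\item[(iii)] The laws $\rho_t^\alpha$ converge weakly to $\delta_{v^*}$ as $\min(t,\alpha)\to\infty$ if and only if $2\lambda>(d-2)\sigma^2$.
\item[(iv)] Suppose that $\rho_0$ has a second moment, that $f$ is $C^2$ near $v^*$, and that the matrix $2\lambda\nabla^2f(v^*)-\sigma^2\Delta f(v^*)\mathrm I_d$ is positive definite. Then for each large $\alpha$ there is a point $x_\alpha$ with
\[
W_2^2(\rho^\alpha_t,\delta_{x_\alpha})\le C_\alpha e^{-(2\lambda-d\sigma^2)t}\quad(t\ge0),\qquad |x_\alpha-v^*|\le C\,\frac{\log\alpha}{\sqrt\alpha}.
\]
\end{itemize}
\end{theorem}

\begin{remark}
Dirac masses must be excluded because they are stationary. Uniqueness of the minimizer cannot be dropped either: if $f$ and $\rho_0$ are even, there is a solution with $v_\alpha\equiv0$, wherever the minimizers lie.
\end{remark}

The key tool is the following quantitative form of positivity. It involves no modulus of continuity of $m$, which is why it yields bounds that are uniform in $\alpha$.

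\begin{theorem}\label{thm:pos}
Let $d\ge2$, $\tau=t-s>0$, and $|m|\le M$ on $[s,t]$. For all $x,y,z\in\R^d$ and $0<r\le|x-y|$, the process \eqref{eq:lin} satisfies
\[
\max\big\{\PP_{s,x}(V_t\in B_r(z)),\ \PP_{s,y}(V_t\in B_r(z))\big\}\ge e^{-C(\tau+\Lambda^2/\tau)},
\]
where $\Lambda=\log\big(2+(M+|x|+|y|+|z|)/r\big)$ and $C$ depends only on $d,\lambda,\sigma$.
\end{theorem}

Our last result concerns the linear equations of \cite{FS}, posed on $\R^d\times[0,T]$ with $d\ge1$ and $\rho(\cdot,0)=\varrho$:
\begin{align}
\partial_t\rho&=\dv(G\nabla\rho)+J\cdot\nabla\rho+\rho+g,\label{eq:L1}\\
\partial_t\rho&=\dv(G\nabla\rho)-\dv(J\rho)+\rho+g.\label{eq:L2}
\end{align}

\begin{theorem}\label{thm:linear}
Under Assumption~\ref{as:G}, each of \eqref{eq:L1} and \eqref{eq:L2} has exactly one distributional solution with $\rho\in L^\infty(0,T;L^2)$ and $\int_0^T\!\int(1+G)|\nabla\rho|^2<\infty$. It is classical. For every $k\ge0$ it belongs to $W^{1,\infty}(0,T;H^k_{loc})$ and satisfies
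\begin{equation}\label{eq:energy}
\sup_{t\le T}\|\rho\|_{H^k}^2+\sum_{|\nu|\le k}\int_0^T\!\!\int G|\nabla\partial^\nu\rho|^2\le C_k\Big(\|\varrho\|_{H^k}^2+\int_0^T\|g\|_{H^k}^2dt\Big).
\end{equation}
\end{theorem}

\subsection{Assumptions}

\begin{assumption}\label{as:f}
The objective $f$ is locally Lipschitz, has a unique global minimizer $v^*$, and satisfies $\liminf_{|v|\to\infty}f(v)/\log^2|v|>0$.
\end{assumption}

\begin{assumption}\label{as:G}
The functions $G\ge0$, $J$ and $g$ are continuous, and smooth in $v$. For all $k$ we have $\varrho\in H^k$ and $g\in L^\infty(0,T;H^k)$. For every spatial multi-index $\nu$, including $\nu=0$,
\[
|\partial^\nu G|\le C_\nu(1+G),\qquad|\partial^\nu J|\le C_\nu(1+G)^{1/2}.
\]
\end{assumption}

\begin{remark}
The existence part of \cite[Theorem 2.4]{FS} also requires the domination $|J|\le CG^{1/2}$ and a nondegeneracy condition on a sequence of annuli \cite[Assumption 2.6]{FS}. Theorem~\ref{thm:linear} needs neither. It covers, for instance, $G=v_1^2$ and $G=e^{v_1}$ with constant $J$. The uniqueness part of \cite[Theorem 2.4]{FS} uses a further hypothesis \cite[Assumption 3.7]{FS}, which forces at most quadratic growth of $G$. We do not need it, but our uniqueness class is the energy class, whereas \cite{FS} allows measures.
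\end{remark}

\section{Proof of Theorem~\ref{thm:linear} by truncation of the diffusion}\label{sec:linear}

We truncate the values of $G$ rather than its domain.

\subsection{Energy estimates}

Since $|\nabla\log(1+G)|\le C$, the values of $1+G(\cdot,t)$ on any ball of fixed radius are comparable. Taylor's formula then gives $0\le G-s|\nabla G|+Cs^2(1+G)$ for $s\in[0,1]$. This yields a version of Glaeser's inequality \cite{Gl},
\begin{equation}\label{eq:gl}
|\nabla G|^2\le CG(1+G).
\end{equation}
The field $J/(1+G)$ and its divergence are bounded, and $|J-J/(1+G)|\le CG^{1/2}$. Integrating the first part by parts, we get
\begin{equation}\label{eq:drift}
\Big|\int u\,J\cdot\nabla u\Big|\le\frac14\int G|\nabla u|^2+C\int u^2
\end{equation}
for all $u\in H^1$ for which the right-hand side is finite.

Suppose first that $G$ is bounded above and bounded away from zero. Both equations are then uniformly parabolic, their coefficients have bounded spatial derivatives, and they have solutions in $W^{1,\infty}(0,T;H^k)$ for all $k$. Put $\mathcal D_k=\sum_{|\nu|\le k}\int G|\nabla\partial^\nu\rho|^2$ and $\mathcal D_{-1}=0$. Apply $\partial^\nu$, $|\nu|\le k$, and test with $u=\partial^\nu\rho$. The leading drift term is handled by \eqref{eq:drift}, and for $\nu=0$ it is the only drift term in both equations. For $\nu\ne0$ there are three kinds of commutators.
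\begin{itemize}
\item Terms with one derivative on $G$ contribute at most $\frac14\int G|\nabla u|^2+C(\|\rho\|_{H^k}^2+\mathcal D_{k-1})$, by \eqref{eq:gl}.
\item In terms with at least two derivatives on $G$, we move the gradient off $u$. The integrand is then at most $C(1+G)$ times two derivatives of $\rho$ of orders between $1$ and $k$.
\item The other drift terms have integrands at most $C(1+G)^{1/2}|u||\partial^\mu\rho|$ with $|\mu|\le k$.
\end{itemize}
Hence
\[
\frac d{dt}\|\rho\|_{H^k}^2+\mathcal D_k\le C\big(\|\rho\|_{H^k}^2+\mathcal D_{k-1}+\|g\|_{H^k}^2\big).
\]
Gr\"onwall's lemma and induction on $k$ give \eqref{eq:energy}, with constants depending only on $d,k,T$ and the $C_\nu$.

\subsection{Limit solutions}

For general $G$ set $\omega_n=(1+G/n)^{-1}$, $G_n=\omega_nG+1/n$ and $J_n=\omega_n^{1/2}J$. Since $|\partial^\nu G|/n\le C_\nu(1+G/n)$, we have $|\partial^\nu(\omega_n^a)|\le C\omega_n^a$ for $a\in\{\frac12,1\}$, uniformly in $n$. Also $\omega_n(1+G)\le1+G_n$. So $G_n,J_n$ satisfy Assumption~\ref{as:G} uniformly in $n$, and $1/n\le G_n\le n+1$.

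The corresponding solutions obey \eqref{eq:energy} uniformly. By the equation, they are bounded in $W^{1,\infty}(0,T;H^k_{loc})$ for every $k$. A subsequence therefore converges locally uniformly with all spatial derivatives. The limit solves the equation and satisfies \eqref{eq:energy} by Fatou's lemma. The spatial derivatives of $G$ and $J$ are jointly continuous by interpolation, so $\partial_t\rho$ is continuous and the solution is classical.

\subsection{Uniqueness in the energy class}

Let $\rho$ be the difference of two solutions, and let $\beta=\operatorname{sgn}(\rho)(|\rho|-\epsilon)_+$. At each time $\{\beta\ne0\}$ has measure at most $C/\epsilon^2$. Tile $\R^d$ by cubes of twice this volume. On each cube $\beta$ vanishes on half of the volume and the values of $1+G$ are comparable. Poincar\'e's inequality gives
\[
\int(1+G)\beta^2\le C_\epsilon\int(1+G)|\nabla\rho|^2 .
\]
Test the equation with $\beta\chi(v/R)$, where $\chi$ is a standard cutoff. This is allowed because $\rho\in L^2(0,T;H^1_{loc})$ and $\partial_t\rho\in L^2(0,T;H^{-1}_{loc})$. The terms containing $\nabla\chi$ vanish as $R\to\infty$, since $G|\nabla\rho||\beta|$ and $|J||\rho||\beta|$ are integrable. Letting $\epsilon\to0$ afterwards, dominated convergence gives, for both equations,
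\[
\frac12\int\rho(t)^2+\int_0^t\!\!\int G|\nabla\rho|^2=\int_0^t\!\!\int\big(\rho^2+\rho\,J\cdot\nabla\rho\big).
\]
By \eqref{eq:drift} and Gr\"onwall's lemma, $\rho=0$. \qed

\section{Proof of Theorem~\ref{thm:pos} by chaining}

From now on $d\ge2$. Let $\phi(\xi)=q^4$, where $q=(1-|\xi|^2)_+$. Then $|\nabla\phi|=8q^3|\xi|$, $\Delta\phi=48q^2|\xi|^2-8dq^3$ and $q^3\le q^4+q^3|\xi|$. By Young's inequality,
\begin{equation}\label{eq:bump}
\Delta\phi\ge b|\nabla\phi|-C(1+b^2)\phi\qquad\text{for all }b\ge0 .
\end{equation}
This gives the following estimate at a single scale, which is proved in Appendix~\ref{app:step}.

\begin{lemma}\label{lem:step}
Consider \eqref{eq:lin} with $\lambda=0$. Let $x,y,z\in\overline{B_r(a)}$ with $|x-y|\ge r/8$, and put $h=\int_s^t(1+|m_u-a|^2/r^2)\,du$. Then, with $C=C(d,\sigma)$,
\[
\max\big\{\PP_{s,x}(V_t\in B_{r/16}(z)),\ \PP_{s,y}(V_t\in B_{r/16}(z))\big\}\ge e^{-C(h+1/h)} .
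\]
\end{lemma}

We call $h$ the clock of the interval $[s,t]$ for the ball $B_r(a)$. We shall use an elementary fact:
\begin{equation}\label{eq:either}
\max\{u(x),u(y)\}\ge q\ \text{ on }E\times E'\quad\Longrightarrow\quad u\ge q\text{ on all of }E\text{ or on all of }E'.
\end{equation}

\subsection{The chain of balls}

Let $\dot\bm=\lambda(m-\bm)$ with $\bm_s=0$, so that $|\bm|\le M$. The process $\tilde V_u=e^{\lambda(u-s)}(V_u-\bm_u)$ solves \eqref{eq:lin} with $\lambda=0$ and the path $\tilde m_u=e^{\lambda(u-s)}(m_u-\bm_u)$. It suffices to bring $\tilde V_t$ into $B_r(\tilde z)$, where $\tilde z=e^{\lambda\tau}(z-\bm_t)$. With $R=4e^{\lambda\tau}(M+|x|+|y|+|z|)$ we have $|\tilde z-x|\le R/2$ and $|\tilde m-x|\le R$.

Choose balls $B_{r_j}(a_j)$, $1\le j\le n$, as follows. The first ones are centred at $x$, with radii increasing from $|x-y|$ to $R$. The remaining ones are centred at $\tilde z$, with radii decreasing from $R$ to $r$. Consecutive radii differ by a factor of at most $2$, and $n\le C(\tau+\Lambda)$.

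Divide $[s,t]$ into consecutive intervals, one for each ball. Working forwards from $s$ and backwards from $t$, give each ball other than $B_R(x)$ an interval with clock $h_j=\tau/(2n)$. These intervals have total length at most $\tau/2$. The remaining interval goes to $B_R(x)$, and its clock lies in $[\tau/2,2\tau]$.

Consider the sum of the laws of $\tilde V$ started at $x$ and at $y$. Suppose that, when the $j$-th interval begins, it gives mass at least $q_j$ to each of two subsets of $\overline{B_{r_j}(a_j)}$ at distance at least $r_j/8$. This holds for $j=1$ with $q_1=1$. By Lemma~\ref{lem:step}, \eqref{eq:either} and the Markov property, at the end of the interval every ball $B_{r_j/16}(b)$ with $|b-a_j|\le r_j$ has mass at least
\[
q_{j+1}=q_je^{-C(h_j+1/h_j)}.
\]
The two choices $b=a_{j+1}\pm r_je_1/4$ reproduce the hypothesis for $j+1$. At the last step take $b=\tilde z$. Since $\sum_j(h_j+1/h_j)\le C(\tau+n^2/\tau)\le C(\tau+\Lambda^2/\tau)$, the sum of the two probabilities satisfies the claimed bound. The factor $2$ is absorbed because $\tau+\Lambda^2/\tau\ge2\log2$. \qed

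\subsection{Consequences for the law}

In this subsection $\rho_t$ is the law of a solution of \eqref{eq:lin}, $\rho_0$ is not a Dirac mass, and $|m|\le M$ on $[0,t]$. Constants may depend on $d,\lambda,\sigma,M,\rho_0$, but not on $t$ or on the path $m$.

The measure $\rho_0$ charges two bounded sets at positive distance. So Theorem~\ref{thm:pos} and \eqref{eq:either} give
\begin{equation}\label{eq:lower}
\rho_t(B_r(z))\ge\exp\Big(-C\Big(t+\frac{\log^2(2/r)}t\Big)\Big),\qquad |z|\le1,\quad0<r\le1 .
\end{equation}
The next lemma says that a polynomial fraction of any stray mass visits a prescribed small ball.

\begin{lemma}\label{lem:harnack}
Let $\alpha$ be large, $s\ge0$, $\log\alpha\le t-s\le\log\alpha+2$ and $|z|\le1$. Let $E\subset B_1$ and $E'\subset\R^d$ be Borel sets at distance at least $1/(2\alpha)$. If $\int\Phi^{1/2}d\rho_s\le\Theta\rho_s(E)$, then
\[
\int_{E'}\Phi\,d\rho_s\le(1+\Theta)\,\alpha^C\rho_t\big(B_{1/(2\alpha)}(z)\big).
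\]
\end{lemma}

\begin{proof}
Let $u(x)=\PP_{s,x}(V_t\in B_{1/(2\alpha)}(z))$. For $x\in E$ and $y\in E'$, Theorem~\ref{thm:pos} applies with $\Lambda\le2\log\alpha+\log\langle y\rangle$. For large $\alpha$ it gives $u(x)+u(y)\ge\alpha^{-C}\Phi^{1/2}(y)$. Multiply by $\Phi^{1/2}(y)\le1$, integrate over $y\in E'$ and average over $x\in E$, both with respect to $\rho_s$. The left-hand side becomes at most $(\Theta+1)\int u\,d\rho_s$.
\end{proof}

For large $\sigma$ most of the mass escapes to infinity, so we shall work with ratios of masses. The following lemma, proved in Appendix~\ref{app:tight}, makes this possible.

\begin{lemma}\label{lem:tight}
For every $t_0>0$ there are $C$ and $R\ge2$ such that $\int\Phi^{1/2}d\rho_t\le C\rho_t(B_R)$ whenever $t\ge t_0$.
\end{lemma}

\section{Proof of the main theorem: the consensus point}

Normalize $v^*=0$ and $f(0)=0$. Write $\rho_t=\rho_t^\alpha$, $w=e^{-\alpha f}$, $Z_t=\int w\,d\rho_t$ and $m_t=v_\alpha(\rho_t)$. We prove a quantitative form of part (i).

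\begin{proposition}\label{prop:main}
For every $t_0>0$ there are $C_*\ge1$ and $\alpha_0$ with the following property. Let $0<\eps<\eps'\le1$ and $\delta>0$ satisfy
\begin{equation}\label{eq:triple}
\inf_{|v|\ge\eps}f\ge\delta,\qquad\inf_{|v|\ge\eps'}f\ge\sup_{B_{6\eps}}f+\delta .
\end{equation}
If $\alpha\ge\alpha_0$ and $\alpha\delta\ge C_*(\eps'/\eps)\log^2\alpha$, then $|m_t|<2\eps'$ for all $t\ge t_0$.
\end{proposition}

This implies Theorem~\ref{thm:main}(i). Indeed, for every $\eps'\le1$ there are $\eps,\delta$ satisfying \eqref{eq:triple}. Under the two-sided growth condition, take $\delta=c_1\eps^k$, $\eps'=(1+6^kc_2/c_1)^{1/k}\eps$, and $\eps$ a large multiple of $(\alpha^{-1}\log^2\alpha)^{1/k}$.

In the proof we use
\[
\ell=\log^2\alpha,\qquad\eta=\alpha^{-K},\qquad\tau_0=\frac{\eps}{4(1+\lambda)\eps'} .
\]
The exponent $K\ge18$ is fixed in Section~\ref{sec:drift}. Then $C_*$ is chosen, and finally $\alpha_0$. The constants $C,c$ depend only on $d,\lambda,\sigma,f,\rho_0,t_0$. By \eqref{eq:triple} and the Lipschitz property, $\eps\le1/6$ and $\delta\le C\eps$. Hence
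\begin{equation}\label{eq:scales}
\alpha\eps\ge c\ell,\qquad e^{-\alpha\delta}\le\alpha^{-\log\alpha}.
\end{equation}

\subsection{The Laplace principle and the first exit time}

By Assumption~\ref{as:f} there is $\alpha_1$ with $\langle v\rangle e^{-\alpha_1f}\le C\Phi$. For $\alpha\ge\alpha_1$ the path $m$ is therefore continuous, and
\begin{equation}\label{eq:w}
\langle v\rangle w\le Ce^{-(\alpha-\alpha_1)h}\Phi\qquad\text{on }\{f\ge h\}.
\end{equation}
Consequently, if $f\ge h$ outside $B_r$, then
\begin{equation}\label{eq:laplace}
|m_t|\le r+Ce^{-(\alpha-\alpha_1)h}Z_t^{-1}\int\Phi\,d\rho_t .
\end{equation}

Fix $\chi_0\in C_c^\infty$ with $0\le\chi_0\le1$ and $\int\chi_0d\rho_0\ge1/2$. As long as $\int\chi_0d\rho_t\ge1/4$, inequality \eqref{eq:laplace} with $h=1+\max_{\operatorname{supp}\chi_0}f$ gives $|m_t|\le M$, with $M\ge2$ independent of $\alpha$. During that time $|\frac d{dt}\int\chi_0d\rho_t|\le C$. So $|m|\le M$ on an initial interval that does not depend on $\alpha$. Decreasing $t_0$, we may assume that this interval contains $[0,t_0]$ and that $t_0\le1$.

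Suppose, for a contradiction, that
\[
T=\inf\{t\ge t_0:|m_t|\ge2\eps'\}<\infty .
\]
Then $|m|\le M$ on $[0,T]$. If $T\le\ell$, then \eqref{eq:lower} gives $Z_T\ge c\rho_T(B_{1/\alpha})\ge e^{-C\ell}$. For large $C_*$, inequality \eqref{eq:laplace} then gives $|m_T|\le\eps+1/\alpha<2\eps'$, which is false. Hence $T>\ell$, and $|m|\le2\eps'$ on $[t_0,T]$.

Take $R$ from Lemma~\ref{lem:tight} and a smooth $\chi$ with $1_{B_{R+1}}\le\chi\le1_{B_{R+2}}$. Put $N_t=\int\chi\,d\rho_t$ and $\mu_t=\rho_t/N_t$. On $[t_0,T]$, Lemma~\ref{lem:tight} gives
\begin{equation}\label{eq:N}
\int\Phi^{1/2}d\mu_t\le C,\qquad\mu_t(B_R)\ge c,\qquad|\dot N_t|\le CN_t .
\end{equation}

\subsection{Dispersed and collapsed times}

A time $t\in[t_0,T]$ is \emph{collapsed} if there is a point $a_t$ with
\[
\int_{|v-a_t|>\eta}\Phi\,d\mu_t\le\eta .
\]
Otherwise it is \emph{dispersed}. The time $t_0$ is dispersed, by \eqref{eq:lower} applied to two fixed balls at positive distance.

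\begin{lemma}\label{lem:disp}
If $s$ is dispersed and $s+\tau_0\le t\le\min(s+\ell,T)$, then $|m_t|\le\eps+1/\alpha$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:pos}, for a suitable $q=e^{-C_K\ell/\tau_0}$ the set $\{x\in B_\alpha:\PP_{s,x}(V_t\in B_\eta)<q\}$ has diameter at most $\eta$. So it lies in some ball $\overline{B_\eta(a)}$. By \eqref{eq:N}, $\int_{|v|\ge\alpha}\Phi\,d\mu_s\le Ce^{-\ell/2}\le\eta/2$. Since $s$ is dispersed, $\mu_s(B_\alpha\setminus\overline{B_\eta(a)})\ge\eta/2$. Therefore
\[
Z_t\ge c\rho_t(B_\eta)\ge cq\eta N_s\ge e^{-C_K\ell\eps'/\eps}N_t .
\]
For $C_*$ large in terms of $K$, the claim follows from \eqref{eq:laplace} with $r=\eps$ and $h=\delta$.
\end{proof}

Let $t_3=T-\tau_0$, let $t_1$ be the supremum of the dispersed times in $[t_0,t_3]$, and let $t_2=t_1+\ell/2$. Since $|m_T|=2\eps'$, Lemma~\ref{lem:disp} shows that $t_1\le T-\ell$, so $t_2\le t_3-1$. All times in $(t_1,t_3]$ are collapsed. Lemma~\ref{lem:disp} also gives $|m|\le\eps+1/\alpha$ on $[t_1+1,t_2]$.

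On $[t_1,T]$ define the averaged consensus point by
\[
\dot\bm=\lambda(m-\bm),\qquad\bm_{t_1}=0 .
\]
Then $|\bm|\le2\eps'$, and by \eqref{eq:scales}
\begin{equation}\label{eq:start}
|\bm_{t_2}|\le\eps+1/\alpha+2e^{-\lambda(\ell/2-1)}\le2\eps .
\end{equation}
Put $Y=v-\bm_t$, so that $(\partial_t+L)Y=-\lambda Y$, and set
\[
D_t=|m_t-\bm_t|,\quad A_t=\int Y\chi\,d\mu_t,\quad Q_t=\int|Y|^2\chi\,d\mu_t,\quad F_t=\int_{|Y|>1/\alpha}\Phi\,d\mu_t .
\]

At a collapsed time, $\overline{B_\eta(a_t)}$ meets $B_R$ by \eqref{eq:N}. So it lies in $B_{R+1}$ and has $\mu_t$-mass $1+O(\eta)$. The shell $B_{R+2}\setminus B_{R+1}$, outside which the derivatives of $\chi$ vanish, has mass at most $C\min(\eta,F_t)$. Hence, on $(t_1,t_3]$,
\begin{equation}\label{eq:ito}
\frac d{dt}\int\psi\chi\,d\mu_t=\int\chi\,(\partial_t+L)\psi\,d\mu_t+O\big(\min(\eta,F_t)\big)
\end{equation}
for test functions $\psi(t,v)$ with $|\psi|+|\nabla\psi|\le C$ on $B_{R+2}$. The error includes the derivative of the normalization $N_t$.

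\begin{lemma}\label{lem:coll}
On $[t_2,t_3]$ we have $|a_t-\bm_t|+|A_t|+Q_t+F_t\le C\eta$. Moreover $\int D^2dt\le C\eta$ over every subinterval of length at most $1$.
\end{lemma}

\begin{proof}
By \eqref{eq:ito}, $\dot A=-\lambda A+O(\eta)$, so $|A_t|\le Ce^{-\lambda\ell/2}+C\eta\le C\eta$. Since $\int\chi\,d\mu_t=1$ and $t$ is collapsed, $A_t=a_t-\bm_t+O(\eta)$. This bounds $a_t-\bm_t$, and then $Q_t$ and $F_t$. Finally,
\[
(\partial_t+L)|Y|^2=-2\lambda|Y|^2+d\sigma^2|v-m_t|^2\ge cD_t^2-C|Y|^2 .
\]
So $\dot Q\ge cD^2-C\eta$, and the last claim follows by integration.
\end{proof}

Thus $\bm$ moves by at most $C\sqrt\eta$ per unit time. This is not yet enough, because the length of $[t_2,t_3]$ is not bounded.

\subsection{A collapsed swarm does not drift outwards}\label{sec:drift}

\begin{lemma}\label{lem:nodrift}
We have $|\bm_t|<4\eps$ on $[t_2,t_3]$.
\end{lemma}

\begin{proof}
Otherwise $|\bm_{t_4}|=4\eps$ for some $t_4\in[t_2,t_3]$. By \eqref{eq:start} there is a last time $s_0\in[t_2,t_4]$ with $|\bm_{s_0}|=3\eps$. Let $s_1$ be the first later time with $|\bm_{s_1}-\bm_{s_0}|=1/\alpha$, and let $s_2=s_1+\alpha^2$. The bound on the speed of $\bm$ and \eqref{eq:scales} give
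\[
s_1-s_0\ge1,\qquad s_2<t_4,\qquad|\bm_t-\bm_{s_0}|\le2/\alpha\quad\text{on }[s_0,s_2].
\]
We shall prove that $|\bm_{s_1}|<3\eps$, which contradicts the choice of $s_0$.

\medskip\noindent\textbf{Step 1: the forces on $\bm$.}
On $[s_0,s_2]$ the numbers $w(\bm_t)$ are mutually comparable and at most $e^{-\alpha\delta}$. Put $\tilde w=w/w(\bm_t)$, $e=\bm_{s_0}/|\bm_{s_0}|$ and
\[
\tilde Z_t=\int\tilde w\,d\mu_t,\quad I_t=\int_{B_\eps}\tilde w\,d\mu_t,\quad P_t=\int_{B_\eps}Y\tilde w\,d\mu_t,\quad H_t=\frac{F_t}{w(\bm_t)} .
\]
The vector $P$ is the pull of the particles near the minimizer. Directly from the definitions,
\begin{equation}\label{eq:P}
\eps I\le-e\cdot P\le|P|\le5\eps I,\qquad I\le CH,\qquad F\le e^{-\alpha\delta}H,\qquad H\le e^{C\alpha}.
\end{equation}
Split $\tilde Z\,(m-\bm)=\int Y\tilde w\,d\mu_t$ into three regions. The ball $B_\eps$ contributes $P$. On $\{|Y|\le1/\alpha\}$ we have $c\le\tilde w\le C$ and $|\tilde w-1|\le C\alpha|Y|$, so this region contributes $A+O(F+\alpha Q)$. By \eqref{eq:w}, the rest contributes $O(e^{-\alpha\delta}H)$. Splitting $\tilde Z$ in the same way, we obtain
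\begin{equation}\label{eq:force}
\tilde Z\,(m-\bm)=P+O\big(|A|+\alpha Q+e^{-\alpha\delta}H\big),\qquad c\le\tilde Z\le C\big(1+I+e^{-\alpha\delta}H\big).
\end{equation}
Let $\tau=\log\alpha$. Apply Lemma~\ref{lem:harnack} from time $t$ to time $s$, with $E=\overline{B_\eta(a_t)}$, $E'=\{|Y|>1/\alpha\}$ and $z=0$. By \eqref{eq:N} we have $\Theta\le C$ and $N_s\le\alpha^CN_t$. Hence
\begin{equation}\label{eq:HI}
H_t\le\alpha^{C_0}I_s\qquad\text{if }t\ge s_0,\quad t+\tau\le s\le\min(t+\tau+2,s_2).
\end{equation}
The exponent $C_0$ does not depend on $K$. We now fix $K=6C_0+18$ and put $\xi=\alpha^{C_0+1}\sqrt\eta=\alpha^{-2C_0-8}$.

\medskip\noindent\textbf{Step 2: pointwise bounds.}
Let $t\in[s_0,s_2-\tau-1]$. By Lemma~\ref{lem:coll} there is $s\in[t+\tau,t+\tau+1]$ with $D_s\le C\sqrt\eta$. At that time \eqref{eq:P} and \eqref{eq:force} give
\[
\eps I_s\le C\sqrt\eta\,(1+I_s)+Ce^{-\alpha\delta}H_s .
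\]
By \eqref{eq:scales}, $I_s\le\alpha(\sqrt\eta+e^{-\alpha\delta}H_s)$. So \eqref{eq:HI} yields $H_t\le\xi+H_s/\alpha$. If $t\le s_1+\alpha^2/2$, we can iterate this $\lceil\alpha\rceil$ times, and we get $H_t\le2\xi+\alpha^{-\alpha}e^{C\alpha}\le3\xi$. Therefore, on $[s_0,s_1+\alpha^2/2]$,
\begin{equation}\label{eq:point}
I\le C\xi,\qquad c\le\tilde Z\le C,\qquad D\le C(H+|A|+\alpha Q)\le C\xi .
\end{equation}

\medskip\noindent\textbf{Step 3: integrated bounds.}
Let $\cJ=[s_0,s_1]$ and $S=1+\int_\cJ I$. We claim that
\begin{equation}\label{eq:err}
\int_\cJ\big(|A|+\alpha Q+e^{-\alpha\delta}H\big)\le C\alpha^{-2}S .
\end{equation}
For a bounded $g\ge0$ on $\cJ$, let $g^*(t)=\sup_{s\in\cJ}e^{-|t-s|}g(s)$. Partition $\cJ$ into intervals $\cJ_i$ with lengths in $[\frac12,1]$. Then
\begin{equation}\label{eq:env}
\int_\cJ g^*\le C\sum_i\sup_{\cJ_i}g\le C\int_\cJ(g+|\dot g|),
\end{equation}
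where the second inequality is for absolutely continuous $g$.

By \eqref{eq:HI}, $\sup_{\cJ_i}H\le2\alpha^{C_0}\int_{\cJ_i+\tau+1}I$. By \eqref{eq:point}, $\int_{s_1}^{s_1+\tau+1}I\le1$. Hence
\begin{equation}\label{eq:intH}
\int_\cJ H^*\le C\alpha^{C_0}S,\qquad\int_\cJ F\le e^{-\alpha\delta}\int_\cJ H\le\alpha^{-3}S .
\end{equation}
Next, $\dot A=-\lambda A+O(F)$ and $|A_{s_0}|\le C\eta$. This bounds the integrals of $|A|$ and $|\dot A|$, so
\begin{equation}\label{eq:intA}
\int_\cJ|A|^*\le C\Big(\eta+\int_\cJ F\Big)\le C\alpha^{-3}S .
\end{equation}

It remains to treat $Q$. Choose $p\in\{\frac32,2\}$ with $\gamma_p\ne0$. Its sign will not matter. Let $u=D^*$. This function is positive, since $\bm$ is not constant on $\cJ$. It is Lipschitz with $|\dot u|\le u$, and $D\le u\le C\xi$. For $\zeta=(|Y|^2+u^2)^{1/2}$ we compute
\[
(\partial_t+L)\zeta^p=p\zeta^{p-2}\Big[-\lambda|Y|^2+u\dot u+\frac{\sigma^2}2|v-m_t|^2\Big(d+(p-2)\frac{|Y|^2}{\zeta^2}\Big)\Big].
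\]
Both $|Y|^2$ and $|v-m_t|^2$ equal $\zeta^2+O(u\zeta)$. So for every $\theta>0$,
\begin{equation}\label{eq:zeta}
\big|(\partial_t+L)\zeta^p+\gamma_p\zeta^p\big|\le Cu\zeta^{p-1}\le\theta\zeta^p+C_\theta u^p .
\end{equation}
Let $U=\int\zeta^p\chi\,d\mu_t$. Then $Q\le CU$, $U\le C\xi$, and by \eqref{eq:ito}
\[
|\dot U+\gamma_pU|\le\tfrac12|\gamma_p|U+C(u^p+F).
\]
Since $|\int_\cJ\dot U|\le C\xi$, integration bounds first $\int_\cJ U$ and then $\int_\cJ|\dot U|$ by $C(\xi+\int_\cJ u^p+\int_\cJ F)$. By \eqref{eq:point},
\[
u^p\le C\xi^{1/2}u\le C\alpha^{-C_0-4}\big(H^*+|A|^*+\alpha U^*\big).
\]
Together with \eqref{eq:env}--\eqref{eq:intA}, this gives $\int_\cJ U^*\le C\alpha^{-3}(S+\int_\cJ U^*)$. Hence $\int_\cJ Q\le C\alpha^{-3}S$, and \eqref{eq:err} follows.

\medskip\noindent\textbf{Step 4: the direction of the displacement.}
By \eqref{eq:force}, \eqref{eq:point} and \eqref{eq:err},
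\[
\bm_{s_1}-\bm_{s_0}=\lambda\int_\cJ\frac P{\tilde Z}+O\Big(\alpha^{-2}+\alpha^{-2}\int_\cJ I\Big).
\]
The left-hand side has length $1/\alpha$, and $\alpha^{-2}=o(\eps)$. So \eqref{eq:P} gives $\eps\int_\cJ I\ge c/\alpha$, and then
\[
e\cdot(\bm_{s_1}-\bm_{s_0})\le-c\,\eps\int_\cJ I+C\alpha^{-2}\le-c/\alpha .
\]
Consequently $|\bm_{s_1}|^2-|\bm_{s_0}|^2\le-c\eps/\alpha+\alpha^{-2}$, which is negative by \eqref{eq:scales}.
\end{proof}

\subsection{The last time interval}

On $[t_3,T]$ we have $|\dot\bm|\le4\lambda\eps'$. By Lemma~\ref{lem:nodrift} and the choice of $\tau_0$, $|\bm_T|\le5\eps$. Let $\psi=\phi(Y/\eps)$. Since $\phi$ is radially decreasing, \eqref{eq:bump} with $b=0$ gives
\[
(\partial_t+L)\psi=-\lambda Y\cdot\nabla\psi+\frac{\sigma^2}2|v-m_t|^2\Delta\psi\ge-C(\eps'/\eps)^2\psi .
\]
By Lemma~\ref{lem:coll}, $\int\psi\,d\rho_{t_3}\ge cN_{t_3}\ge cN_T$. Hence $\rho_T(B_{6\eps})\ge ce^{-C\eps'/\eps}N_T$. Now \eqref{eq:laplace}, with $r=\eps'$ and $h=\sup_{B_{6\eps}}f+\delta$, gives
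\[
|m_T|\le\eps'+Ce^{-\alpha\delta+C\eps'/\eps}\le\eps'+1/\alpha<2\eps' .
\]
This contradicts the definition of $T$. Proposition~\ref{prop:main} and Theorem~\ref{thm:main}(i) are proved. \qed

\section{Applying the estimate on the consensus point to the law}

We keep the normalization $v^*=0$, $f(0)=0$. We now know that $|m|\le M$ on $[0,\infty)$ for large $\alpha$, and we prove parts (ii)--(iv).

\subsection{Decay of moments and the threshold for the noise}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Fix constants $u,t_0>0$ and $0<\theta<\gamma_p/2$. Put $\zeta=(|v|^2+u^2)^{1/2}$ and $y(t)=\int\zeta^pd\rho_t$. Since $|L\zeta^p|\le C_u\zeta^p$, It\^o's formula, applied conditionally on $V_0$, shows that $y$ is finite and $|\dot y|\le C_uy$. Thus $|\log(y(t)/y(0))|\le C_ut_0$ on $[0,t_0]$.

For large $\alpha$ we have $|m_t|\le u$ on $[t_0,\infty)$. There \eqref{eq:zeta} holds for the present $\zeta$, because the only new term is $\lambda p\zeta^{p-2}m_t\cdot v=O(u\zeta^{p-1})$. So $|\dot y+\gamma_py|\le\theta y+C_\theta u^p$. This gives first $y\le y(t_0)+C_\theta u^p$, and then
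\[
\sup_{t\ge t_0}\big|y(t)-e^{-\gamma_p(t-t_0)}y(t_0)\big|\le C\theta y(t_0)+C_\theta u^p .
\]
Also $0\le\zeta^p-|v|^p\le\theta\zeta^p+C_\theta u^p$. The claim follows by letting $\alpha\to\infty$, $t_0\to0$, $u\to0$ and $\theta\to0$, in this order.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
Let $\kappa=\lambda-(d-2)\sigma^2/2$. If $\kappa>0$, then $\gamma_p>0$ for some $p>0$. The preceding proof uses only the bounds on $m$, so it applies to \eqref{eq:lin} started at any fixed $x$. Hence $\PP_{0,x}(|V_t|>r)\to0$ as $\min(t,\alpha)\to\infty$, for every $r>0$. Integrate against $\rho_0$ and use dominated convergence.

Now let $\kappa\le0$. For fixed $t$ we have $\int_0^t|m_s|^2ds\to0$ as $\alpha\to\infty$. By Gr\"onwall's lemma, $\rho_t^\alpha$ converges weakly to the law of the solution $V^0_t$ of \eqref{eq:lin} with $m=0$. On $\{V_0\ne0\}$, the process $\log|V_t^0|$ is a Brownian motion with variance $\sigma^2$ and drift $-\kappa\ge0$. Therefore
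\[
\liminf_{t\to\infty}\ \liminf_{\alpha\to\infty}\rho^\alpha_t(|v|>1)\ge\tfrac12\rho_0(\R^d\setminus\{0\})>0 . \qedhere
\]
\end{proof}

\subsection{Formation of consensus}\label{sec:consensus}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iv)]
The hypothesis implies that $\nabla^2f(0)$ is positive definite and, by taking the trace, that $\gamma_2=2\lambda-d\sigma^2>0$. Choose $r\le1$ such that $f\in C^2(B_{3r})$ and, for $v,v'\in B_r$,
\[
\lambda\big(\nabla f(v)-\nabla f(v')\big)\cdot(v-v')-\frac{\sigma^2}2\Delta f(v)|v-v'|^2\ge c|v-v'|^2 .
\]
Fix a large $\alpha$. By (i) and (ii), the second moments of $\rho_t$ are bounded, and for all large $t$ we have $|m_t|<r$ and $\rho_t(B_{r/2})\ge1/2$. For such $t$,
\[
Lw\ge\alpha w\big(\lambda\nabla f(m_t)\cdot(v-m_t)+c|v-m_t|^2\big)\qquad\text{on }B_r .
\]
Put $\mathcal S_t=\int_{B_r}|v-m_t|^2w\,d\rho_t$ and $\mathcal F_t=\int_{|v|\ge r}\Phi\,d\rho_t$. Take a smooth $\chi_1$ with $1_{B_r}\le\chi_1\le1_{B_{2r}}$. The identity $\int(v-m_t)w\,d\rho_t=0$ and \eqref{eq:w} give
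\[
\frac d{dt}\int w\chi_1d\rho_t\ge c\alpha\mathcal S_t-C\alpha^2e^{-c\alpha}\mathcal F_t .
\]
Let $\tau=\log\alpha$. Apply Lemma~\ref{lem:harnack} with $E=B_{r/2}$, $E'=\R^d\setminus B_r$, and a point $z$ such that $|z|=2/\alpha\le|z-m_{t+\tau}|$. It gives $\mathcal F_t\le\alpha^C\mathcal S_{t+\tau}$. Since $\mathcal S$ and $\int w\chi_1d\rho_t$ are bounded, we can integrate in time and absorb the last term. So $\int^\infty(\mathcal S+\mathcal F)\,dt<\infty$.

The mean $\bar v_t$ and the variance $\mathcal V_t$ of $\rho_t$ satisfy
\[
\dot{\bar v}=\lambda(m-\bar v),\qquad\dot{\mathcal V}=-\gamma_2\mathcal V+d\sigma^2|m-\bar v|^2 .
\]
Splitting $\int|v-m_t|d\rho_t$ at the radii $r$ and $n\ge1$ gives $|m-\bar v|^2\le C_{\alpha,n}(\mathcal S+\mathcal F)+C/n^2$. As $n$ is arbitrary, $\mathcal V_t\to0$. Moreover $w$ is bounded and locally Lipschitz, $\bar v$ is bounded, and $Z_t\ge c_\alpha$. Hence
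\[
|m_t-\bar v_t|=Z_t^{-1}\Big|\int(v-\bar v_t)\big(w(v)-w(\bar v_t)\big)d\rho_t\Big|\le C_\alpha\mathcal V_t .
\]
Thus $\dot{\mathcal V}\le-\gamma_2\mathcal V+C_\alpha\mathcal V^2$, which together with $\mathcal V_t\to0$ gives $\mathcal V_t\le C_\alpha e^{-\gamma_2t}$. So $\bar v_t$ and $m_t$ converge at this rate to a common limit $x_\alpha$. Part (i) with $k=2$ bounds $|x_\alpha|$.
\end{proof}

\subsection{Conclusion}

For $d\ge2$, the consensus point of mean-field CBO finds the global minimizer and never leaves its neighbourhood, for all $\lambda,\sigma>0$ and all non-Dirac data, once $\alpha$ is large. The law follows it exactly when $2\lambda>(d-2)\sigma^2$. Three questions are not settled here. The first is the case $d=1$, where Theorem~\ref{thm:pos} fails because no particle crosses a constant $m$. The second is whether the logarithm in the rate can be removed. The third is whether, for fixed $\alpha$, the law tends to a single Dirac mass without the Hessian condition in (iv).

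\appendix

\section{Proof of Lemma~\ref{lem:step}}\label{app:step}

By translation and scaling in space, assume $a=0$ and $r=1$.

\paragraph{Two disjoint routes.} There are curves $\Gamma_1,\Gamma_2:[0,1]\to\R^d$ that start at $x$ and $y$, end in $B_{1/32}(z)$, are $C$-Lipschitz, and have images at distance at least $4r_0$. Here $C$ and $r_0\in(0,1/32]$ depend only on $d$. To see this, join $x$ to $B_{1/32}(z)$ by a segment that avoids $y$. Since $d\ge2$, this is possible, and the complement of the segment is open and connected. So the complement contains a polygonal path from $y$ to $B_{1/32}(z)$. With short initial segments added, the same two paths serve all nearby triples $(x,y,z)$. The set of admissible triples is compact, so the constants are uniform.

\paragraph{A moving bump.} Let $k_u=1+|m_u|^2$ and $E_i=\{u\in[s,t]:\operatorname{dist}(m_u,\Gamma_i([0,1]))\ge2r_0\}$. These two sets cover $[s,t]$. So for one index $i$ we have $h_i:=\int_{E_i}k\ge h/2$. We move a bump along $\Gamma_i$ during the times in $E_i$, and let it wait otherwise:
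\[
\psi(u,v)=\phi\Big(\frac{v-\Gamma_i(\vartheta_u)}{r_0}\Big),\qquad\vartheta_u=\frac1{h_i}\int_s^u1_{E_i}k .
\]
On the support of $\psi(u,\cdot)$ we always have $|v-m_u|^2\le Ck_u$, and for $u\in E_i$ also $|v-m_u|^2\ge ck_u$. Moreover $|\partial_u\psi|\le C1_{E_i}(k_u/h)|\nabla\phi|$. Use \eqref{eq:bump} with $b$ a large multiple of $1/h$ for $u\in E_i$, and with $b=0$ otherwise. This gives
\[
(\partial_u+L)\psi\ge-Ck_u(1+h^{-2})\psi .
\]
Start the process at $\Gamma_i(0)$, where $\psi(s,\cdot)=1$. By It\^o's formula, $\E\psi(t,V_t)\ge e^{-C(h+1/h)}$. Since $\psi(t,\cdot)\le1_{B_{1/16}(z)}$, the lemma follows. \qed

\section{Proof of Lemma~\ref{lem:tight}}\label{app:tight}

We compare the excursions of the process outside a large ball with two barriers, modelled on the Dirichlet heat kernel of a half-line.

\paragraph{The barriers.} Put $y=\log|v|$ and $b=\lambda/\sigma^2-(d-2)/2$. For a function $\Psi(y)$ and $|v|\ge M$,
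\[
L\Psi=\sigma^2\big(\tfrac12\Psi''-b\Psi'\big)+O\big(e^{-y}(|\Psi'|+|\Psi''|)\big).
\]
For $s\in[0,t]$ and $y\ge y_0$, set $\theta_-=1+\sigma^2(t-s)$, $\theta_+=\theta_-+1$, $z_\pm=y-y_0\pm1$ and
\[
k_\pm=\theta_\pm^{-3/2}\exp\Big(by-\frac{b^2\theta_\pm}2-\frac{z_\pm^2}{2\theta_\pm}\Big),\qquad
\Psi_\pm=k_\pm\Big(z_\pm\mp\frac12e^{-z_\pm/2}\Big).
\]
Direct differentiation gives
\[
(\partial_s+L)\Psi_\pm=k_\pm\Big[\mp\frac{\sigma^2}2e^{-z_\pm/2}\Big(\frac18+\frac{1+z_\pm/2}{\theta_\pm}\Big)+O\big(e^{-y}(2+|z_\pm|)^3\big)\Big],
\]
where the implied constant does not depend on $y_0$ or $t$. Since $z_\pm\ge-1$, we can fix $y_0$ so large that
\[
(\partial_s+L)\Psi_+\le0\le(\partial_s+L)\Psi_-\qquad\text{for }y\ge y_0 .
\]
In this region both barriers are bounded and $\Psi_+>0$. Also $\Psi_-<0$ at $y=y_0$, and $\Psi_->0$ for $y\ge y_0+1$.

For $z_-\ge0$ we have $\Psi_+\le C\exp(z_-^2/(2\theta_-^2))\Psi_-$. If $n_0\ge4(|b|+2)$ and $z_-\ge n_0\theta_-$, then
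\[
\Psi_+\le C\exp\big((|b|+1)z_--z_-^2/(4\theta_-)\big)\le Ce^{-n_0\theta_-}.
\]
By \eqref{eq:lower}, $\rho_t(B_1)\ge e^{-Ct}$ for $t\ge t_0$. Fixing $n_0$ large, we find $C_1$, independent of $t$, such that
\begin{equation}\label{eq:compare}
\Psi_+\le C_1\Psi_-\ \text{ if }y=y_0+1,\qquad\Psi_+\le C_1\Psi_-+C_1\rho_t(B_1)\ \text{ if }s=0,\ y\ge y_0+1 .
\end{equation}

\paragraph{The excursions.} Let $S_0=0$. For $n\ge1$, let $T_n$ be the first time $s\ge S_{n-1}$ with $\log|V_s|\ge y_0+1$, and let $S_n$ be the first time $s\ge T_n$ with $\log|V_s|\le y_0$. The events $\Omega_n=\{T_n\le t<S_n\}$ are disjoint and cover $\{\log|V_t|\ge y_0+1\}$. Optional stopping between $T_n$ and $\min(S_n,t)$, together with the signs of the barriers at $y_0$, gives
\begin{align*}
\E[\Psi_+(t,V_t);\Omega_n]&\le\E[\Psi_+(T_n,V_{T_n});T_n\le t],\\
\E[\Psi_-(t,V_t);\Omega_n]&\ge\E[\Psi_-(T_n,V_{T_n});T_n\le t].
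\end{align*}
At time $T_n$ we have $y=y_0+1$, unless $n=1$ and $T_1=0$. So \eqref{eq:compare} applies, and summing over $n$ yields
\[
\int_{y\ge y_0+1}\Psi_+(t,\cdot)\,d\rho_t\le C_1\int_{y\ge y_0}|\Psi_-(t,\cdot)|\,d\rho_t+C_1\rho_t(B_1).
\]
The functions $\Psi_\pm(t,\cdot)$ do not depend on $t$. As $y\to\infty$, they satisfy $\Psi_+(t,\cdot)=e^{-y^2/4+O(y)}$ and $\Psi_-(t,\cdot)=e^{-y^2/2+O(y)}$. Choose $R\ge\max(2,e^{y_0+1})$ so large that both $2C_1|\Psi_-(t,\cdot)|$ and $\Phi^{1/2}$ are at most $\Psi_+(t,\cdot)$ outside $B_R$. The part of the right-hand side coming from $\{|v|\ge R\}$ is then absorbed by the left-hand side. This gives $\int_{|v|\ge R}\Phi^{1/2}d\rho_t\le C\rho_t(B_R)$, and the lemma follows since $\Phi\le1$. \qed

\end{document}
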